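\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title[The dihedral bispectrum beyond generic signals]
{The Dihedral Bispectrum Beyond Generic Signals: Classification and Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclic bispectrum determines every signal with non-vanishing Fourier
coefficients up to a shift. For the dihedral group $D_n$, the known
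uniqueness theorems and algorithms also require the Fourier phases to be
generic.

We remove this requirement. For every $n$ we determine exactly which signals
with non-vanishing Fourier coefficients are identified by their dihedral
invariants of degree at most three. The exceptions form four explicit
families, and invariants of degree four identify all of them. We also give a
polynomial-time algorithm which inverts the first three moments of every such
signal. Finally, we answer two questions of Edidin and Katz: the unitary
invariants of degree at most three separate generic orbits, and we decide in
every characteristic whether the first three moment tensors do.
\end{abstract}
\maketitle

\section{Introduction}
In dihedral multi-reference alignment (MRA) one observes $N$ independent
samples of
\begin{equation}\label{eq.mra}
 y=g\cdot x+\varepsilon ,
\end{equation}
where
\begin{itemize}
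\item $x$ is an unknown real or complex signal of length $n\geq 3$;
\item $g$ is uniformly distributed on the group $D_n$ of order $2n$, acting
by cyclic shifts and reflections;
\item $\varepsilon$ is Gaussian noise with covariance $\sigma^2I$.
\end{itemize}
The task is to estimate the orbit of $x$. At high noise its difficulty is
governed by the moment tensors of $g\cdot x$. If the moments of degree at most
$d$ determine the orbit, then $\omega(\sigma^{2d})$ samples suffice. If two
orbits share their moments of degree less than $d$, then $o(\sigma^{2d})$
samples cannot tell them apart~\cite{APS,BBK}.

For the cyclic group one hypothesis settles the matter. If the Fourier
coefficients of $x$ do not vanish, then three moments determine the orbit and
frequency marching finds it~\cite{BBM}. The dihedral third moment gives each
bispectral phase only up to sign, and much less is known. Edidin and
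Katz~\cite{EK}, answering a question from~\cite{BELS}, proved that three moments
determine a \emph{generic} dihedral orbit. Balanov, Katz, Bendory and
Edidin~\cite{BKBE}, working in the projected model with real signals of odd
length $n\geq7$, showed that under a genericity condition the signs can be
found one after another. Weicht and Wein~\cite{WW} gave a different
polynomial-time algorithm for generic signals whose length is a power of two,
conditional on a rank conjecture.

These results do not say which signals are lost in passing from $\Z_n$ to
$D_n$. We answer this under the hypothesis of the cyclic theorem alone. Call a
signal \emph{non-vanishing} if its Fourier coefficients at all non-zero
frequencies are non-zero. Theorem~\ref{thm.main} is a necessary and sufficient
condition for three moments to determine the orbit of a non-vanishing signal.
Theorem~\ref{thm.algorithm} recovers the orbit in polynomial time whenever it
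is determined. With the moment bounds quoted above, we obtain the following.

\begin{corollary}
Let $x\in\R^n$ be non-vanishing. If $x$ is not exceptional in the sense of
Definition~\ref{def.exceptional}, then $\omega(\sigma^6)$ samples
of~\eqref{eq.mra} suffice to estimate its orbit. If $x$ is exceptional, then
$\omega(\sigma^8)$ samples suffice and $o(\sigma^8)$ samples do not.
\end{corollary}

Theorems~\ref{thm.unitary} and~\ref{thm.fields} address the two open questions
of~\cite{EK}, on unitary invariants and on other ground fields.

\begin{remark}
The main theorem of~\cite{EK} is stated for all $n$, but $n=5$ has to be
excluded. One ambiguous signal of length five is exhibited in~\cite{EK}.
Example~\ref{ex.five} shows that the generic one is ambiguous too.
\end{remark}

\begin{remark}
Two other subjects are close to ours. If $f$ is the Fourier transform of $x$,
the three moments carry the same information as the principal minors of order
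at most three of the matrix $(f[b-a])_{a,b}$. The cuts used in
Section~\ref{sec.main} come from the work of Hartfiel and Loewy~\cite{HL} on
matrices with equal principal minors of all orders. Our family (E1) is an
analogue of the cut-transpose operation of that theory, for which
see~\cite{ACG}, where minors of order at most four are also studied. Secondly,
our splittings are solutions of an alternative Cauchy equation in two unknown
functions; such equations are surveyed in~\cite{Forti}.
\end{remark}

\section{Statement of results}
\subsection{Invariant tensors}
As in~\cite{EK}, the polynomial and unitary invariant tensors of $x\in\C^n$ are
\[
T_d(x)=\sum_{g\in D_n}(g\cdot x)^{\otimes d},\qquad
M_d(x)=\sum_{g\in D_n}(g\cdot x)^{\otimes (d-1)}\otimes\overline{g\cdot x}.
\]
We omit the factor $1/2n$, so that $T_d$ is defined over any field. A list of
tensors \emph{determines the orbit} of $x$ if every $x'$ with the same tensors
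lies in $D_n\cdot x$. It \emph{separates generic orbits} if this holds for all
$x$ in a non-empty Zariski open set (of $\R^{2n}$, in the unitary case).

The Fourier transforms of $x,x'$ are always written $f,f'$. Shifts multiply $f$
by the characters of $\Z_n$, and a reflection sends $f[a]$ to $f[-a]$. Up to
a constant, the entries of $T_d$ which are not identically zero are
\begin{equation}\label{eq.entries}
 f[a_1]\cdots f[a_d]+f[-a_1]\cdots f[-a_d],\qquad a_1+\dots+a_d=0 .
\end{equation}

\subsection{Exceptional signals in the standard representation}
A function $w$ from $\Z_n$ to an abelian group is \emph{odd} if $w(0)=1$ and
$w(a)w(-a)=1$ for all $a$. We put
\[
 \partial w(a,b)=w(a)w(b)/w(a+b),
\]
and we use additive notation for functions with values in $(\R,+)$. A pair
$(a,b)$ is \emph{non-degenerate} if $a,b,a+b\neq0$. On all other pairs
$\partial w=1$. The \emph{phase function} of a non-vanishing signal is the odd
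function
\[
 \phi(a)=f[a]/f[-a]\qquad(a\neq0).
\]
For a real signal with Fourier phases $\theta_a$ it is $e^{2\iota\theta_a}$,
where $\iota=\sqrt{-1}$.

For a unit $k$ of $\Z_m$ let $\sigma_k\colon\Z_m\to\R$ be the odd function
given for $a\neq0$ by $\sigma_k(a)=\{ka/m\}-\frac12$, where braces denote the
fractional part. Then $\partial\sigma_k=\pm\frac12$ on non-degenerate pairs.

\begin{definition}\label{def.exceptional}
An odd function $\phi\colon\Z_n\to\C^*$ is \emph{exceptional} if
$\phi(a)=\chi(a)\eta(a\bmod m)$, where $\chi$ is a character, $m$ divides $n$,
and $\eta$ is an odd function on $\Z_m$ of one of the following kinds.
\begin{enumerate}
\item[(E1)] $\eta=\eta_1\eta_2$ with $\eta_1,\eta_2$ odd, and there is a proper
subgroup $H$ such that $\eta_1\not\equiv1$ equals $1$ outside $H$, while
$\eta_2$ is $H$-periodic and is not a character.
\item[(E2)] $m\geq5$, and for a subgroup $H\subseteq\Z_m$ of order at least
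four, $\eta=-1$ on $H\setminus\{0\}$ and $\eta=1$ elsewhere.
\item[(E3)] $\eta=\exp\bigl(\lambda(\sigma_k+\sigma_l)+\mu(\sigma_k-\sigma_l)\bigr)$,
where $k\neq\pm l$ are units and $\lambda,\mu\in\C$ satisfy $e^\lambda\neq1$,
$e^\mu\neq1$.
\item[(E4)] $\eta(a)=-e^{\lambda\psi(a)}$ for $a\neq0$, where $e^\lambda\neq-1$,
the function $\psi\colon\Z_m\to\R$ is odd, and the set of values of
$|\partial\psi|$ on non-degenerate pairs is $\{0,1\}$.
\end{enumerate}
A non-vanishing signal is exceptional if its phase function is.
\end{definition}

For each $m$ only finitely many $\psi$ occur in (E4), because
\begin{equation}\label{eq.average}
 m\,\psi(a)=\sum_{b\in\Z_m}\partial\psi(a,b).
\end{equation}
Example~\ref{ex.semigroup} relates them to numerical semigroups.

\begin{theorem}\label{thm.main}
Let $x\in\C^n$ be non-vanishing.
\begin{enumerate}
\item $T_1,T_2,T_3$ determine the orbit of $x$ if and only if $x$ is not
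exceptional.
\item $T_1,\dots,T_4$ always determine the orbit of $x$.
\item If $x$ is real, so is every signal with the same $T_1,T_2,T_3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.codim}
For $n=3,4$ there are no exceptional signals. For $n\geq6$ they have positive
codimension, which is at least $\lfloor (n-1)/2\rfloor-\max(2,n/4)$. If
$n\geq5$ is prime, the codimension is exactly $(n-5)/2$, and a real
non-vanishing signal is not exceptional as soon as
$|\cos(\theta_a+\theta_b-\theta_{a+b})|$ takes three different values on
non-degenerate pairs.
\end{corollary}

In the next theorem an operation is an exact arithmetic operation in $\C$, an
equality test, or the extraction of a root.

\begin{theorem}\label{thm.algorithm}
There is a deterministic algorithm which, given $T_1,T_2,T_3$ of any
non-vanishing $x\in\C^n$, returns a signal with the same three tensors in
$n^{O(1)}$ operations. In particular it recovers the orbit of every
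non-vanishing signal that is not exceptional.
\end{theorem}

\subsection{Unitary invariants and other fields}
\begin{theorem}\label{thm.unitary}
For every $n\geq3$, the tensors $M_1,M_2,M_3$ separate generic $D_n$-orbits in
$\C^n$.
\end{theorem}

\begin{theorem}\label{thm.fields}
Let $K$ be algebraically closed of characteristic $p\geq0$ and let $n\geq3$.
The tensors $T_1,T_2,T_3$ separate generic $D_n$-orbits in $K^n$, except in
exactly the following cases: $p=2$; $n=5$ and $p\neq5$; $n=p=3$.
\end{theorem}

The positive part passes to any infinite field $K$, since $K^n$ is Zariski
dense in $\overline K{}^{\,n}$.

\subsection{Outline of the proof}
Signals with the same three moments as $x$ correspond to factorizations
$\phi=uv$ in which $\partial u$ and $\partial v$ have disjoint supports. Such a
factorization colors the edges of a complete graph with three colors so that no
triangle has all three. Gallai's theory of these colorings leaves two
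possibilities. Either the structure decomposes, and translation invariance
produces a subgroup, or each of $u,v$ comes from a sign pattern or a partial
order. This gives the four families in Section~\ref{sec.main}. The same
dichotomy shows that an indecomposable subproblem has at most four solutions,
which is the basis of the algorithm in Section~\ref{sec.algorithm}.
Sections~\ref{sec.unitary} and~\ref{sec.fields} do not use the classification.

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}
\subsection{Splittings}
Two $\C^*$-valued functions on a set are \emph{disjoint} if at each point at
least one of them equals $1$. A \emph{splitting} of an odd function $\phi$ is a
factorization $\phi=uv$ into odd functions with $\partial u,\partial v$
disjoint. It is \emph{trivial} if $u$ or $v$ is a character.

\begin{lemma}\label{lem.splitting}
Let $x$ be non-vanishing. The signals $x'$ with the same $T_1,T_2,T_3$ as $x$
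are those with $f'=f/u$ for a splitting $\phi=uv$. Such a signal lies in
$D_n\cdot x$ if and only if the splitting is trivial.
\end{lemma}
\begin{proof}
Equality of $T_1$ and $T_2$ says that $f'=f/u$ with $u$ odd. Put $v=\phi/u$, so
that $v(a)=f'[a]/f[-a]$ for $a\neq0$. The entries of $T_3$ with a zero index
then agree. For a non-degenerate pair let $B_\pm=f[\pm a]f[\pm b]f[\mp(a+b)]$,
and define $B'_\pm$ from $f'$ in the same way. Since $B'_+B'_-=B_+B_-$, we have
$B'_++B'_-=B_++B_-$ if and only if $B'_+\in\{B_+,B_-\}$. Now
$B_+/B'_+=\partial u(a,b)$ and $B'_+/B_-=\partial v(a,b)$. Finally, $x'$ is a
shift of $x$ exactly when $u$ is a character, and a reflected shift exactly
when $v$ is.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem~\ref{thm.main}]
If $T_4$ also agrees, the same argument shows that for any four non-zero
frequencies with sum zero, the values of $u$ or the values of $v$ have product
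$1$. Suppose that $\partial u(a,b)\neq1$ and $\partial v(a,c)\neq1$. For the
frequencies $b,-a-b,-c,a+c$ the two products are
$\partial u(a,b)/\partial u(a,c)$ and $\partial v(a,b)/\partial v(a,c)$. By
disjointness neither is $1$, a contradiction. So $\Z_n$ is the union of the
subgroups $\{a:\partial u(a,\cdot)\equiv1\}$ and
$\{a:\partial v(a,\cdot)\equiv1\}$. One of them is therefore all of $\Z_n$, and
the splitting is trivial.

If $x$ is real then $|\phi|=1$. As $\partial u\in\{1,\partial\phi\}$ pointwise,
$|u|$ is a homomorphism $\Z_n\to\R_{>0}$. Hence $|u|=1$ and $x'$ is real.
\end{proof}

By Lemma~\ref{lem.splitting}, part (1) is a consequence of the following
proposition.

\begin{proposition}\label{prop.classification}
An odd function $\phi\colon\Z_n\to\C^*$ has a non-trivial splitting if and only
if it is exceptional.
\end{proposition}

\begin{proof}[Proof that exceptional functions split]
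A non-trivial splitting of $\eta$ pulls back to one of $\phi$, with $\chi$
absorbed in either factor. So it suffices to split $\eta$.

(E1) If one of $a,b,a+b$ lies in $H$ then $\partial\eta_2(a,b)=1$, and otherwise
$\partial\eta_1(a,b)=1$. The function $\eta_1$ is not a character, since the
complement of $H$ generates $\Z_m$.

(E2) Let $h$ generate $H$, let $u=-1$ at $\pm h$ and $u=1$ elsewhere, and put
$v=\eta/u$. For a non-degenerate pair, the number of $a,b,a+b$ lying in $H$ is
$0$, $1$ or $3$. In the first case $\partial u=\partial v=1$. In the others
$\partial u$ and $\partial v$ are signs with product $-1$, so one of them is
$1$. The function $u$ is not a character because it equals $-1$ at $2<m/2$
points. Neither is $v$, because $v(h)=1$ and $v(2h)=-1$.

(E3) Take $u=e^{\lambda(\sigma_k+\sigma_l)}$ and $v=e^{\mu(\sigma_k-\sigma_l)}$.
On a non-degenerate pair one of $\partial(\sigma_k\pm\sigma_l)$ is $0$ and the
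other is $\pm1$. Neither vanishes identically, by~\eqref{eq.average} and
$k\neq\pm l$.

(E4) Take $u=e^{(\lambda+\pi\iota)\psi}$ and $v=\eta/u$. On non-degenerate pairs
$(\partial u,\partial v)$ is $(1,-1)$ where $\partial\psi=0$, and is
$((-e^\lambda)^{\pm1},1)$ elsewhere.
\end{proof}

\subsection{Skew functions and the converse}
A \emph{skew function} on a finite set $V$ is a map $w$ from $V\times V$ to an
abelian group with $w(a,a)=1$ and $w(a,b)w(b,a)=1$. Put
\[
 \delta w(a,b,c)=w(a,b)w(b,c)w(c,a).
\]
The \emph{link} of $w$ at $o\in V$ is the skew function
$w^o(a,b)=\delta w(o,a,b)$ on $V\setminus\{o\}$. It satisfies
$\delta w^o=\delta w$. We regard an odd function on $\Z_n$ as the skew function
$w(a,b)=w(b-a)$. Then $\delta w$ is translation invariant and
$\delta w(0,a,a+b)=\partial w(a,b)$.

\begin{lemma}\label{lem.integrate}
Let $n\geq3$ and let $w$ be a skew function on $\Z_n$ with values in $\C^*$ or
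$(\R,+)$. If $\delta w$ is translation invariant, then $\delta w=\delta w'$ for
an odd function $w'$.
\end{lemma}
\begin{proof}
Choose $g$ so that $w'(a,b)=w(a,b)g(b)/g(a)$ is constant on the pairs
$(a,a+1)$; the constant is an $n$-th root of $\prod_aw(a,a+1)$. The skew function
$w'(a+1,b+1)/w'(a,b)$ has trivial $\delta$ and equals $1$ when $b=a+1$, so it is
identically $1$. Thus $w'(a,b)$ depends only on $b-a$.
\end{proof}

A set $M\subseteq V$ is a \emph{module} of $w$ if $w(c,a)=w(c,b)$ for all
$a,b\in M$ and $c\notin M$. We call $w$ \emph{prime} if $|V|\geq3$ and there is
no module with $1<|M|<|V|$. The same words are used for graphs, with adjacency
in place of $w$. We say that a $\C^*$-valued $w$ has \emph{sign type} if its
values lie in $\{\pm1\}$. It has \emph{order type} if $w=t^\epsilon$, where
$t\neq\pm1$ and, for some strict partial order on $V$, $\epsilon(a,b)$ is $1$ if
$a\prec b$, is $-1$ if $b\prec a$, and is $0$ otherwise. By transitivity
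$\delta\epsilon$ then takes values in $\{0,\pm1\}$.

We need two combinatorial propositions.

\begin{proposition}\label{prop.gallai}
Let $u,v\not\equiv1$ be disjoint $\C^*$-valued skew functions on $V$ such that
$\delta u,\delta v$ are disjoint and the $(\C^*)^2$-valued function $(u,v)$ is
prime. Then $|V|\geq4$ and each of $u,v$ has sign type or order type. Exactly
one of $u,v$ differs from $1$ on each pair of distinct points, and exactly one
of $\delta u,\delta v$ differs from $1$ on each triple of distinct points.
\end{proposition}

A proper subgroup $H\subset\Z_n$ is an \emph{outer period} of $w$ if
$w(a+h)=w(a)$ for all $a\notin H$ and $h\in H$.

\begin{proposition}\label{prop.period}
Let $n\geq2$, let $\Gamma=(\C^*)^r$, and let $w\colon\Z_n\to\Gamma$ be odd.
\begin{enumerate}
\item If $w$ is not prime, then it has a non-zero outer period or is constant on
$\Z_n\setminus\{0\}$.
\item If the link $w^0$ is not prime, then $\chi w$ has a non-zero outer period
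for some homomorphism $\chi\colon\Z_n\to\Gamma$, or
$\partial w=t^{2\partial\sigma_k}$ for some $t\in\Gamma$ and some unit $k$.
\end{enumerate}
\end{proposition}

Their proofs are given after we finish the classification.

\begin{proof}[Proof of the converse in Proposition~\ref{prop.classification}]
Let $\phi=uv$ be a non-trivial splitting and put $w=(u,v)$. We use induction on
$n$. Note that odd functions with the same $\partial$ differ by a character.

\smallskip\noindent{\bf Case I. The link $w^0$ is prime.}
Apply Proposition~\ref{prop.gallai} to $u^0,v^0$. It gives $n\geq5$, and exactly
one of $\partial u,\partial v$ differs from $1$ on each non-degenerate pair. If
$u^0$ and $v^0$ have sign type, then $\partial\phi=-1$ on these pairs, which is
(E2) with $H=\Z_n$.

Otherwise we may assume that $u^0=t^\epsilon$ has order type. Extend $\epsilon$
to $\Z_n$ by $\epsilon(0,\cdot)=0$. Then $\delta u=t^{\delta\epsilon}$. Since
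$1,t,t^{-1}$ are distinct, $\delta\epsilon$ is translation invariant. By
Lemma~\ref{lem.integrate} there is an odd real function $\psi_u$ with
$\partial\psi_u\in\{0,\pm1\}$ and $\partial u=t^{\partial\psi_u}$. If $v^0$ has
sign type, then $\partial\phi=-(-t)^{\partial\psi_u}$ on non-degenerate pairs.
This is (E4) with $e^\lambda=-t$.

If $v^0$ has order type, define $\psi_v$ in the same way, and let $\psi$ be
either of $\psi_u\pm\psi_v$. Then $\delta\psi=\pm1$ on triples of distinct
points. The relation $\delta\psi(0,a,b)=1$ is a tournament on
$\Z_n\setminus\{0\}$. On a directed triangle $\delta\psi$ would be $3$, so the
tournament is a linear order. By~\eqref{eq.average}, the numbers
$\frac12\psi(a)+\frac12$ with $a\neq0$ are therefore $1/n,\dots,(n-1)/n$ in some
order. If we assign the value $0$ to $a=0$, they define a homomorphism
$\Z_n\to\R/\Z$. Hence $\psi=2\sigma_k$ for a unit $k$. It follows that
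$\psi_u=\sigma_k+\sigma_l$ and $\psi_v=\sigma_k-\sigma_l$ for some units $k,l$.
Both are non-zero, so $k\neq\pm l$, and we have (E3).

\smallskip\noindent{\bf Case II. The link $w^0$ is not prime.}
If $\partial w=t^{2\partial\sigma_k}$, disjointness forces a coordinate of $t$ to
be $1$, and the splitting is trivial. So by Proposition~\ref{prop.period}, after
multiplying $u$ and $v$ by characters, $w$ has a non-zero outer period $H$.
Make these choices so that $|H|$ is least. Write $u=u_1u_2$, where $u_1=1$
outside $H$ and $u_2=1$ on $H$, and likewise $v=v_1v_2$. The functions $u_2,v_2$
are $H$-periodic. Moreover $\partial u_2,\partial v_2$ are disjoint, since they
equal $\partial u,\partial v$ when $a,b,a+b\notin H$ and equal $1$ otherwise. For
$h\in H$ and $a\notin H$ we have $\partial w(h,a)=w(h)$, so $u_1,v_1$ are
disjoint.

If $u_1v_1\equiv1$, then $u_1\equiv v_1\equiv1$. The splitting descends to
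$\Z_n/H$ and induction applies. If $u_1v_1\not\equiv1$ and $u_2v_2$ is not a
character, we have (E1).

It remains to suppose that $u_2v_2$ is a character. By disjointness so are $u_2$
and $v_2$. Dividing by them, we may assume that $w=1$ outside $H$. The
restriction $w|_H$ has no non-zero outer period, by the choice of $H$. It is not
constant on $H\setminus\{0\}$, because $u,v\not\equiv1$ are disjoint. So it is
prime, and Proposition~\ref{prop.gallai} applies on $V=H$. Order type is
impossible, since $0\prec h$ would give $0\prec h\prec2h\prec\dots\prec0$. Hence
$uv=-1$ on $H\setminus\{0\}$, with $|H|\geq4$ and $n\geq8$. This is (E2).
\end{proof}

\subsection{Proofs of the combinatorial propositions}
We use two theorems of Gallai~\cite{Gallai}; see also~\cite{GS} for the first
and~\cite[Chapter 5]{Golumbic} for the second.
\begin{enumerate}
\item[(G1)] Color the edges of a complete graph on at least two vertices so that
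no triangle has three different colors. Then there is a partition of the
vertices into at least two parts such that the edges between any two given parts
have one color, and at most two colors occur between parts.
\item[(G2)] In a prime graph any two edges are connected by a sequence of moves
$ca\to cb$, where $ca,cb$ are edges and $ab$ is not.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop.gallai}]
Color $ab$ red if $u(a,b)\neq1$, blue if $v(a,b)\neq1$, and white otherwise. A
triangle with exactly one blue edge has $\delta v\neq1$, and so $\delta u=1$.
Thus
\begin{equation}\label{eq.force}
 ab\text{ blue and }ca,cb\text{ not blue}\quad\Longrightarrow\quad u(c,a)=u(c,b),
\end{equation}
and similarly with the roles of $u$ and $v$ exchanged. In particular no triangle
has three colors. Also every connected component of the blue graph is a module
of $(u,v)$. There is a blue edge, so the blue graph is connected on $V$, and so
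is the red graph.

Take a partition as in (G1) with the fewest parts. By connectedness the colors
between parts are red and blue. Let $G$ be the red graph on the set of parts.
Both $G$ and its complement are connected, so $G$ has at least four vertices. It
is prime, as otherwise we could merge the parts in a module.

We claim that each part is a module of $(u,v)$. Let $a,a'$ lie in one part and
$c$ in another, say with $ca$ red, so that $v(c,a)=v(c,a')=1$. Choose
representatives of the parts, including $a$ and $c$. Since $G$ is not a star,
some edge of $G$ avoids the part of $a$. By (G2) and~\eqref{eq.force}, a sequence
of moves gives $u(c,a)=u(d,d')$ for representatives $d,d'\neq a$. The same moves
with $a'$ in place of $a$ give $u(c,a')=u(d,d')$. This proves the claim. So the
parts are points, no edge is white, and by (G2) there is a $t$ such that
$u=t^{\pm1}$ on all red edges.

Suppose that $t\neq-1$, and write $a\prec b$ if $u(a,b)=t$. If $a\prec b\prec c$,
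then $ac$ is red by~\eqref{eq.force}. Assume that $c\prec a$. Call a red edge
$d\prec d'$ \emph{bad} if $d'\prec c\prec d$; thus $ab$ is bad. Consider a move
from a bad edge $d\prec d'$ to $d\prec d''$, with $d'd''$ blue. Then $d''\neq c$
and $c\prec d\prec d''$, so $cd''$ is red, and~\eqref{eq.force} gives
$d''\prec c$. The new edge is therefore bad, and the same holds for moves that
fix $d'$. By (G2) all red edges are bad, which is absurd for $bc$. Hence $\prec$
is transitive and $u$ has order type. The same reasoning applies to $v$.

For either type, $\delta u\neq1$ exactly on the triangles with an odd number of
red edges, and $\delta v\neq1$ exactly on those with an odd number of blue edges.
This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.period}]
The second alternative holds automatically for $n=2$ in (1) and for $n\leq3$ in
(2), so we exclude these cases. We use the standard fact that if $M,M'$ are
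modules which meet and $M'\not\subseteq M$, then $M\cap M'$ and $M\setminus M'$
are modules. For the latter, take $a,b\in M\setminus M'$, $c\in M\cap M'$ and
$c'\in M'\setminus M$, and note that $w(c,a)=w(c',a)=w(c',b)=w(c,b)$.

(1) Let $M$ be a smallest module with $1<|M|<n$. Its translates are modules. If
they are pairwise equal or disjoint, then $M$ is a coset of a subgroup, and this
subgroup is an outer period. Otherwise $M$ meets a translate $M'\neq M$. By
minimality $M\cap M'$ and $M\setminus M'$ are points, so we may take $M=\{0,d\}$.
Then $w(a+d)=w(a)$ for $a\neq0,-d$. If $d$ generates a proper subgroup, it is an
outer period. Otherwise $w$ is constant on $\Z_n\setminus\{0\}$.

(2) Call $M\subseteq\Z_n$ a \emph{cut} if $w(a,c)w(b,d)=w(a,d)w(b,c)$ for all
$a,b\in M$ and $c,d\notin M$. Complements and translates of cuts are cuts. For
$o\notin M$, the set $M$ is a cut if and only if it is a module of $w^o$. Take a
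smallest cut with $2\leq|M|\leq n-2$, so that $|M|\leq n/2$. If $M$ meets a
translate $M'\neq M$, there is a point $o\notin M\cup M'$, and we can argue with
modules of $w^o$ as in (1). So we may assume that $M$ is a subgroup or that
$M=\{0,d\}$.

If a proper subgroup $H$ is a cut, then for $h\in H$ the ratio $w(a)/w(a+h)$ is
independent of $a\notin H$. It is a homomorphism on $H$, and it extends to a
homomorphism $\chi$ on $\Z_n$ because $\Gamma$ is divisible. Then $H$ is an outer
period of $\chi w$.

If $M=\{0,d\}$, there is a $\kappa$ with $w(a+d)=\kappa w(a)$ for $a\neq0,-d$. If
$d$ generates a proper subgroup, this subgroup is a cut. Otherwise
$w(jd)=w(d)\kappa^{j-1}$ for $0<j<n$. For $0<i,j<n$ we get
$\partial w(id,jd)=w(d)/\kappa$ if $i+j<n$ and, by oddness, the inverse if
$i+j>n$. Thus $\partial w=t^{2\partial\sigma_k}$ with $k=d^{-1}$ and
$t=\kappa/w(d)$.
\end{proof}

\subsection{Consequences and examples}
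\begin{proof}[Proof of Corollary~\ref{cor.codim}]
For $n=3,4$ there is only one triple of non-zero frequencies with sum zero, up
to order and sign. So every splitting is trivial.

In general, $x\mapsto\phi$ maps the non-vanishing signals onto a torus of
dimension $\lfloor(n-1)/2\rfloor$, with fibers of constant dimension. A family
(E1) has dimension at most $\frac12(|H|-1)+\frac12(m/|H|-1)\leq n/4$. The
families (E2), (E3), (E4) have dimensions $0,2,1$, and there are finitely many
families in all. For $n=6$ type (E3) does not occur. For prime $n\geq5$ type (E3)
occurs and (E1) does not. This gives the statements on codimension. For prime $n$
and exceptional $\phi$, the function $\partial\phi$ takes at most two values up
to inversion on non-degenerate pairs, which gives the last claim.
\end{proof}

\begin{example}\label{ex.five}
For $n=5$ every non-vanishing signal can be written as
\[
 f=(r_0,\;r_1\alpha^2\beta,\;r_2\alpha^{-1}\beta^2,\;r_2\alpha\beta^{-2},\;
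 r_1\alpha^{-2}\beta^{-1}).
\]
Its invariants of degree at most three are generated by
\[
 r_0,\quad r_1^2,\quad r_2^2,\quad r_1^2r_2(\alpha^5+\alpha^{-5}),\quad
 r_1r_2^2(\beta^5+\beta^{-5}).
\]
The substitution $\beta\mapsto\beta^{-1}$ preserves them. Shifts fix the pair
$(\alpha^5,\beta^5)$ and reflections invert both entries. So the substitution
changes the orbit unless $\alpha^{10}=1$ or $\beta^{10}=1$.
\end{example}

\begin{example}\label{ex.semigroup}
Let $S$ be a symmetric numerical semigroup with Frobenius number $m$. That is,
$S$ is a submonoid of $\Z_{\geq0}$ which contains exactly one of $a$ and $m-a$
for each integer $a$. Then $\psi(a)=a/m-1_S(a)$, for $0<a<m$, defines an odd
function. For $a+b<m$ we have $\partial\psi(a,b)=1_S(a+b)-1_S(a)-1_S(b)$. This
lies in $\{0,\pm1\}$ precisely because $S$ is closed under addition, and the
other pairs follow by oddness. Conversely, any $\psi$ in (E4) is a homomorphism
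modulo $\Z$ and satisfies $|\psi|<1$ by~\eqref{eq.average}. For prime $m$ it
therefore comes from such a semigroup, after multiplying the argument by a unit.
\end{example}

\section{Recovery in polynomial time}\label{sec.algorithm}
For $a\neq0$ choose $r(a)=r(-a)$ with $r(a)^2=f[a]f[-a]$. Put $F(a)=f[a]/r(a)$
and $F(0)=1$. Then $F$ is odd, $F^2=\phi$, and $T_3$ gives $\delta F+1/\delta F$.
So we know each value of $\delta F$ up to inversion. It suffices to find an odd
$F'$ with $\delta F'=(\delta F)^{\pm1}$ on each triple, the sign depending on the
triple. We then return $f'[0]=f[0]$ and $f'[a]=r(a)F'(a)$.

\subsection{Local solutions}
Fix $o\in\Z_n$ and $V\subseteq\Z_n\setminus\{o\}$. A \emph{local solution} on $V$
is a skew function $\gamma$ on $V$ such that, pointwise,
\[
 \gamma=(F^o)^{\pm1}\qquad\text{and}\qquad\delta\gamma=(\delta F)^{\pm1}.
\]
These conditions involve only the data, and $F^o$ satisfies them. For a local
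solution, $u=F^o/\gamma$ and $v=F^o\gamma$ are disjoint, as are $\delta u$ and
$\delta v$. We have $uv=\phi^o$ and $v/u=\gamma^2$.

\begin{lemma}\label{lem.four}
Suppose that $\phi^o$ is prime on $V$. Then there are at most four local
solutions. For each of them $\gamma^2$ is prime, and there is a map
$\tau\colon\C^*\to\C^*$ with $\tau(z)\in\{1,z\}$ such that $u=\tau\circ\phi^o$ and
$\delta u=\tau\circ\delta\phi$ on $V$.
\end{lemma}
\begin{proof}
The cases $u\equiv1$ and $v\equiv1$ give at most two solutions, for which the
claims are clear. Otherwise Proposition~\ref{prop.gallai} applies, since a module
of $(u,v)$ is a module of $uv$. Let $t^{\pm1}$ and $s^{\pm1}$ be the values other
than $1$ of $u$ and of $v$. The values of $\delta u$ and $\delta v$ lie in
$\{1,t^{\pm1}\}$ and $\{1,s^{\pm1}\}$.

Suppose that $s=t^{\pm1}$. If $t=-1$, then $\phi^o$ is constant off the diagonal.
If not, the tournament $\{\phi^o=t\}$ is a union of two partial orders. It has no
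directed triangle, so it is a linear order. Neither is prime. Hence
$s\neq t^{\pm1}$, and we let $\tau$ fix $t^{\pm1}$ and send everything else to
$1$. The function $\phi^o$ has just two values up to inversion off the diagonal,
so there are only two such $\tau$. Finally $\gamma^2$ arises from $\phi^o$ by
interchanging the values $t$ and $t^{-1}$, so it is prime.
\end{proof}

\begin{lemma}\label{lem.grow}
In $n^{O(1)}$ operations one can decide whether $\phi^o$ is prime on $V$ and, if
it is, list the local solutions.
\end{lemma}
\begin{proof}
Call $X\subseteq V$ prime if $\phi^o$ is prime on $X$. By Lemma~\ref{lem.four},
$X$ is prime if and only if it has at most four local solutions and the square of
each is prime. Primality of a given skew function can be tested in polynomial
time, by growing the smallest module containing each pair. Thus sets of size
three or four can be tested by enumeration.

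Suppose we know the local solutions on a prime set $X$, and let $X'$ have one or
two more points. A local solution on $X'$ restricts to one on $X$. Fix this
restriction, and also the value on the pair of new points if there are two. Each
remaining unknown has at most two possible values, and each triangle involves at
most two unknowns. This is an instance of 2-SAT. By fixing variables one at a
time we can, in polynomial time, list all its solutions or find five of them. So
we can test $X'$ and list its local solutions if it is prime.

We now use a theorem of Ehrenfeucht and Rozenberg~\cite{ER}, valid for any
coloring of ordered pairs. If $V$ is prime, then it has a prime subset of size
three or four, and each prime $X$ with $|X|\leq|V|-2$ lies in a prime subset of
size $|X|+2$. Start from any prime set of size three or four, and add one or two
points for as long as primality can be kept. The process reaches $V$ if and only
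if $V$ is prime.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.algorithm}}
\noindent{\bf Step 1. A chain of subgroups.}
Only $\delta\phi$ matters below, so we may multiply $\phi$ by a character. Do
this so that $\phi$ has an outer period $H_1$ of the largest possible order,
allowing $H_1=0$. If $i\geq1$ and $H_i\neq0$, let $H_{i+1}$ be a largest outer
period of $\phi|_{H_i}$. We obtain a chain
$\Z_n=H_0\supsetneq H_1\supsetneq\dots\supsetneq0$.

Let $\phi_i$ equal $\phi$ on $H_i\setminus H_{i+1}$ and $1$ elsewhere. It is
$H_{i+1}$-periodic, and $\phi=\prod_i\phi_i$. The \emph{level} of a triple of
distinct points is the largest $i$ for which two of them are congruent modulo
$H_i$. We have $\delta\phi_i=1$ on triples of level less than $i$ because of the
support of $\phi_i$, and on triples of level greater than $i$ by periodicity.
Hence $\delta\phi_i=\delta\phi$ on triples of level $i$.

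\smallskip\noindent{\bf Step 2. Solving each level.}
Assuming that the chain is known, we compute $Q_i=\delta(v_i/u_i)$ for some
splitting $\phi_i=u_iv_i$.

For $i\geq1$ take $o\notin H_i$, and let $V$ be a set of representatives of
$H_i/H_{i+1}$. On $V$ we have $\phi^o(a,b)=\phi_i(b-a)$. Apply
Lemma~\ref{lem.grow}. If $\phi^o$ is prime on $V$, take a local solution $\gamma$
with its map $\tau$, and put $u_i=\tau\circ\phi_i$ and $v_i=\phi_i/u_i$. This is a
splitting. Indeed, on triples inside a coset of $H_i$ we use that
$\delta u,\delta v$ are disjoint, and on other triples that $u,v$ are disjoint.
The function $v_i/u_i$ is read off from $\gamma^2$. If $\phi^o$ is not prime on
$V$, then $\phi_i$ is constant on $H_i\setminus H_{i+1}$, by
Proposition~\ref{prop.period}(1) and the maximality of $H_{i+1}$. The constant is
$\pm1$ by oddness, so the data determine it. We take $u_i=1$.

For $i=0$ take $o=0$, and let $V$ represent the non-zero elements of
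$\Z_n/H_1=\Z_m$. If the link of $\phi$ is prime on $V$, take a local solution and
extend $\gamma$ and $u$ by the value $1$ on pairs containing $0$. On $\Z_m$ the
function $\delta u=\tau\circ\delta\phi_0$ is translation invariant. By
Lemma~\ref{lem.integrate} it equals $\delta u_0$ for an odd $u_0$. With
$v_0=\phi_0/u_0$ we get a splitting, and $Q_0=\delta(\gamma^2)$. If the link is
not prime, then $\delta\phi_0=t^{2\delta\sigma_k}$ on $\Z_m$, by
Proposition~\ref{prop.period}(2) and the maximality of $H_1$. The data give $t$
up to inversion (take $t=1$ if $m=2$). Either choice is valid, since
$\sigma_{-k}=-\sigma_k$. If $e^\lambda=t$, then
$u_0=e^{\lambda(\sigma_k-\sigma_1)}$ and $v_0=\phi_0/u_0$ form a splitting with
$Q_0=t^{2\delta\sigma_1}$. We do not need to know $k$.

\smallskip\noindent{\bf Step 3. The remaining signs.}
Put $u=\prod_iu_i$ and $Q=\prod_iQ_i$. By Step 1, $\delta u\in\{1,\delta\phi\}$
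pointwise. So $F'=F/u$ solves our problem and satisfies $(\delta F')^2=Q$.
Consequently there is a translation invariant function $D$ on triples such that
$D=(\delta F)^{\pm1}$ and $D^2=Q$ pointwise, and
\[
 D(0,a,b)D(0,b,a)=1,\qquad D(a,b,c)=D(0,a,b)D(0,b,c)D(0,c,a).
\]
The pointwise conditions determine $D$ wherever $Q\neq-1$, and elsewhere
$D=\pm\iota$. The other conditions are affine equations over $\F_2$ in these
signs, and we solve them by Gaussian elimination. For any solution $D$, the
construction in Lemma~\ref{lem.integrate} gives an odd $F'$ with $\delta F'=D$.

\smallskip\noindent{\bf Step 4. Finding the chain.}
The number $c(n)$ of subgroup chains satisfies $c(1)=1$ and
$c(n)=\sum_{d\mid n,\,d>1}c(n/d)$. Since $\sum_{d\geq2}d^{-2}<1$, induction gives
$c(n)\leq n^2$. We run Steps 2 and 3 for every chain, and abandon a chain if an
instruction cannot be carried out. Every output is correct by Step 3, and the
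chain of Step 1 produces an output. \qed

\begin{remark}\label{rem.hard}
An algorithm as in Theorem~\ref{thm.algorithm} for \emph{all} signals would solve
the NP-complete partition problem in polynomially many operations. Given
integers $a_1,\dots,a_{2k}$ with $k\geq4$, take a bipyramid over a $k$-gon, which
has $2k$ faces. Label its vertices by positive integers so that different
multisets of three labels have different sums. A greedy choice gives labels of
size $O(k^5)$. Let $n$ be four times the largest label. The differences along
oriented edges are distinct in $\Z_n$, and three of them have sum zero only if
the edges bound a face.

Prescribe $f[a]f[-a]=1$ on these differences. Give the cubic
invariant~\eqref{eq.entries} of the $j$-th face the value
$\omega^{a_j}+\omega^{-a_j}$, where $\omega=(3+4\iota)/5$, and set all other
entries to zero. A $\C^*$-valued $2$-cochain on a sphere is a coboundary exactly
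when its product over the oriented faces is $1$, and $\omega$ is not a root of
unity. So these data come from a signal if and only if $\sum_j\pm a_j=0$ for some
choice of signs.
\end{remark}

\section{Unitary invariants}\label{sec.unitary}
\begin{proof}[Proof of Theorem~\ref{thm.unitary}]
Let $k=\lfloor(n-1)/2\rfloor$ and $\rho(a)=\log|f[a]/f[-a]|$. Assume that all
$f[a]$, including $f[0]$, are non-zero, and that
\begin{equation}\label{eq.rho}
 \rho(1)+\rho(j)\neq0,\qquad\rho(1)+\rho(j)+\rho(j+1)\neq0\qquad(1\leq j\leq k).
\end{equation}
These conditions define a real Zariski open set. It is non-empty, as we may take
$\rho(a)=1$ for $0<a<n/2$.

The tensor $M_1$ gives $f[0]$, and $M_2$ gives $|f[a]|^2+|f[-a]|^2$. The tensor
$M_3$ gives
\[
 A(a,b)+A(-a,-b),\qquad\text{where } A(a,b)=f[a]f[b]\overline{f[a+b]}.
\]
Taking $b=-a$ we obtain $P(a)=f[a]f[-a]$, and then $M_2$ yields $|\rho(a)|$. The
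product $A(a,b)A(-a,-b)=P(a)P(b)\overline{P(a+b)}$ is now known. Hence so is the
unordered pair $\{A(a,b),A(-a,-b)\}$, and with it $|\rho(a)+\rho(b)+\rho(a+b)|$.

Let $f'$ have the same tensors. After a reflection, $\rho'(1)=\rho(1)$. A real
number $z$ is determined by $|z|$ and $|c+z|$ when $c\neq0$ is known.
So~\eqref{eq.rho} gives $\rho'(j)=\rho(j)$ for $j\leq k+1$ by induction. Thus
$w=f'/f$ is odd, and $|w(j)|=1$ for these $j$. By~\eqref{eq.rho} the numbers
$A(1,j)$ and $A(-1,-j)$ have different moduli, so $A'(1,j)=A(1,j)$ for
$1\leq j\leq k$. This says that $w(j+1)=w(1)w(j)$. Since $n-k-1\in\{k,k+1\}$,
oddness gives $w(1)^n=1$. Hence $w$ is a character.
\end{proof}

\section{Invariants over other fields}\label{sec.fields}
We now prove Theorem~\ref{thm.fields}, beginning with the exceptions. If $p=2$,
then $T_1=T_2=0$ and $T_3$ is unchanged when $x$ is multiplied by a primitive
cube root of unity. This changes the orbit whenever $\sum_jx_j\neq0$. If $n=p=3$,
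the entries of $T_1,T_2,T_3$ are polynomials in the first two elementary
symmetric functions, so the fibers are infinite. If $n=5$ and $p\neq2,5$, then
Example~\ref{ex.five} applies.

\subsection{Characteristic not dividing $2n$}
The Fourier transform and Lemma~\ref{lem.splitting} are available over $K$. For
$n=3,4$ all splittings are trivial, as before. For $n\geq6$ we use an algebraic
form of the sequential sign recovery of~\cite{BKBE}.

Define $F$ as in Section~\ref{sec.algorithm}, so that
$C=\partial F+1/\partial F$ is known. Put $b_j=\partial F(1,j)$ and $q_j=b_j^2$.
Then $\partial F(2,j)=b_jb_{j+1}/b_1$. Assume that
\begin{equation}\label{eq.march}
 q_1\neq1,\qquad q_2q_3\neq1,\qquad q_j\neq q_1\quad(2\leq j\leq n-3).
\end{equation}
This holds generically, since the monomial $q_1$ has degree two in $\phi(1)$
while $q_2,\dots,q_{n-3}$ have degree one. Let $F'$ have the same data. After a
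reflection $b_1'=b_1$. If $b_2'\neq b_2$, then $q_2\neq1$, and the entry $C(2,2)$
gives $b_2^{-1}b_3^{\pm1}/b_1=(b_2b_3/b_1)^{\pm1}$. The four choices of signs lead
to $q_2=1$, $q_3=q_1$, $q_2q_3=1$ and $q_1=1$, which are all excluded. So
$b_2'=b_2$. For $2\leq j\leq n-3$ we have
\[
 b_{j+1}=\frac{(b_j/b_1)\,C(2,j)-C(1,j+1)}{(b_j/b_1)^2-1},
\]
and likewise for $b'_{j+1}$. Hence $b_j'=b_j$ for all $j$, and $F'/F$ is a
character.

\subsection{Odd characteristic dividing $n$}
Identify $x$ with $\sum_jx_jz^j\in R=K[z]/(z^n-1)$, and put $x^-(z)=x(z^{-1})$.
Then
\[
 T_d(x)=\Bigl(\sum_{j=0}^{n-1}(z_1\cdots z_d)^j\Bigr)
 \Bigl(\prod_ix(z_i)+\prod_ix^-(z_i)\Bigr)\in R^{\otimes d}.
\]
So $T_d$ determines the second factor modulo $z_1\cdots z_d-1$. Let $x$ be a
unit, as it is generically, and let $x'$ have the same $T_1,T_2,T_3$. Then
$x'(1)=x(1)$ and $x'x'^-=xx^-$. Put $u=x/x'$, $v=x'/x^-$ and $\phi=uv=x/x^-$. Each
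$w\in\{u,v,\phi\}$ satisfies $w(1)=1$ and $ww^-=1$. Set
\[
 E_w=\partial w-1,\qquad\partial w=w(z_1)w(z_2)/w(z_1z_2).
\]
The identity $(B'_+-B_+)(B'_+-B_-)=0$ behind Lemma~\ref{lem.splitting} holds in
$R\otimes R$. It gives
\begin{equation}\label{eq.product}
 E_uE_v=0,\qquad E_u+E_v=E_\phi .
\end{equation}
Comparing coefficients shows that $E_w=0$ if and only if $w$ is a power of $z$.
So we must prove that $E_u=0$ or $E_v=0$.

Write $n=qm$, where $q$ is a power of $p$ and $p\nmid m$. The ring $R\otimes R$
is a product of copies of $K[s,t]/(s^q,t^q)$, one for each pair $(\zeta,\xi)$ of
$m$-th roots of unity, with $z_1=\zeta(1+s)$ and $z_2=\xi(1+t)$. Denote the
components of $E_w$ by $E_w^{\zeta,\xi}$. The element $E_w^{1,1}$ is symmetric and
divisible by $st$. If it is non-zero, \emph{its lowest homogeneous part has odd
degree}. Indeed, inverting $z_1$ and $z_2$ inverts $\partial w$, and it sends
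$(s,t)$ to $(-s,-t)$ to first order.

Since $p\mid n$, the derivation $z\,d/dz$ acts on $R$. Let $\ell$ and $\ell_x$ be
the corresponding logarithmic derivatives of $\phi$ and $x$, so that
$\ell(z)=\ell_x(z)+\ell_x(z^{-1})$.

\smallskip\noindent{\bf Case I. $m\geq2$.}
The values $\ell_x(\zeta)$ can be prescribed independently. So for generic $x$ we
have $\ell(\zeta)\notin\F_p$ for all $\zeta$, and $\ell(\xi)\neq\ell(1)$ for
$\xi\neq1$. The first condition implies that no $E_\phi^{\zeta,\xi}$ is constant.
Otherwise the functions $\phi_\zeta(s)=\phi(\zeta(1+s))/\phi(\zeta)$ would satisfy
$\phi_\zeta(s)\phi_\xi(t)=\phi_{\zeta\xi}(s\oplus t)$, where $s\oplus t=s+t+st$.
Setting $s=0$ or $t=0$ shows that the three functions coincide. They would then
be a power of $1+s$, giving $\ell(\zeta)\in\F_p$.

Fix $\xi\neq1$. Both $E_u^{1,\xi}$ and $E_v^{1,\xi}$ are divisible by $s$, and
their coefficients of $s$ have sum $\ell(1)-\ell(\xi)\neq0$. So one of them, say
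$E_v^{1,\xi}$, is $s$ times a unit. By~\eqref{eq.product},
$E_u^{1,\xi}=s^{q-1}c(t)$ for some $c$. The identity
$\partial u(z_1,z_2)\partial u(z_1z_2,z_3)=\partial u(z_2,z_3)\partial u(z_1,z_2z_3)$
becomes
\[
 \bigl(1+E_u^{1,1}(r,s)\bigr)\bigl(1+(r\oplus s)^{q-1}c(t)\bigr)
 =\bigl(1+s^{q-1}c(t)\bigr)\bigl(1+r^{q-1}c(s\oplus t)\bigr).
\]
Modulo $(r,s)^q$ it reads
$E_u^{1,1}(r,s)\equiv c(t)\bigl(r^{q-1}+s^{q-1}-(r+s)^{q-1}\bigr)$. The form in
parentheses has even degree, and its coefficient of $rs^{q-2}$ is $1$. So $c$ is
constant, and by the parity of the lowest part it is zero. The displayed identity
then gives $E_u^{1,1}=0$ as well.

We cannot also have $E_v^{1,1}=0$, because $E_\phi^{1,1}\neq0$. So the same
alternative holds for every $\xi\neq1$, and $E_u^{1,\xi}=0$ for all $\xi$. This
means that $u(\xi(1+t))=u(\xi)(1+t)^j$ with $j$ independent of $\xi$. Therefore
each $E_u^{\zeta,\xi}$ is constant. If one of these constants were non-zero,
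then~\eqref{eq.product} would make $E_\phi^{\zeta,\xi}$ constant. Hence $E_u=0$.

\smallskip\noindent{\bf Case II. $n=q\geq5$.}
The coefficient of $t$ in $E_\phi$ is $\ell(1)-\ell(1+s)$. For $x=1-a+az$ this is
$-a(1-a)(1-2a)s^2+O(s^3)$. So for generic $x$ the cubic part of $E_\phi$ is
non-zero. We may then assume that the lowest part of $E_v$ is a non-zero multiple
of $st(s+t)$. Suppose that $E_u\neq0$, with lowest part $L$ of odd degree $d$.
By~\eqref{eq.product},
\begin{equation}\label{eq.kill}
 st(s+t)L\equiv0\pmod{s^q,\,t^q}.
\end{equation}

We claim that $d\leq q$. Write $u=\sum_ju_jz^j$, and put
$\Lambda(h)=\sum_ju_jh(j)$ for functions $h\colon\{0,\dots,q-1\}\to K$. Let
$e_a(j)=\binom ja$, and let $W_a$ be the span of $e_0,\dots,e_a$, so that
$W_aW_b\subseteq W_{a+b}$. The coefficient of $s^at^b$ in
$u(z_1)u(z_2)-u(z_1z_2)$ is $\Lambda(e_a)\Lambda(e_b)-\Lambda(e_ae_b)$. If $d>q$,
then $\Lambda$ is therefore multiplicative on $W_a\times W_b$ whenever
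$a+b\leq q$. For $p^i<q$, Lucas' theorem says that $h_i=e_{p^i}$ is the $i$-th
digit in base $p$. From $h_i^p=h_i$ we get $\Lambda(h_i)\in\F_p$. The monomials
$\prod_ih_i^{a_i}$ with all $a_i<p$ span all functions and have
$\sum_ia_ip^i<q$. So $\Lambda$ is evaluation at the integer with digits
$\Lambda(h_i)$, and $u$ is a power of $z$. This contradiction proves the claim.

If $d\leq q-2$, all exponents in $st(s+t)L$ are at most $q-1$, because $st$
divides $L$. This contradicts~\eqref{eq.kill}. So $d=q$. The identity for
$\partial u$ used in Case I gives
\[
 L(r,s)+L(r+s,t)=L(s,t)+L(r,s+t)
\]
modulo $r^q,s^q,t^q$. These three monomials occur on neither side, so the
equation holds for polynomials. Lazard's lemma~\cite{Lazard} says that a
symmetric form of degree $q$ satisfying it is a multiple of the reduction of
$\frac1p\bigl((s+t)^q-s^q-t^q\bigr)$. We scale $L$ to equal this form.

If $q>p$, the term of $L$ of least degree in $s$ is a non-zero multiple of
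$s^{q/p}t^{q-q/p}$. Hence $s^{q/p+1}t^{q-q/p+2}$ occurs in $st(s+t)L$. If
$q=p\geq5$, the coefficient of $s^4t^{p-1}$ in $st(s+t)L$ is
$-\frac12+\frac13\neq0$. In both cases the exponents are less than $q$,
contrary to~\eqref{eq.kill}. Hence $E_u=0$, and Theorem~\ref{thm.fields} is
proved. \qed

\section{Open questions}
\subsection{Stability}
Theorem~\ref{thm.algorithm} assumes exact moments, and we make no claim about its
behavior under noise. Is there an efficient estimator whose error is bounded in
terms of the smallest Fourier coefficient and the distance from $\phi$ to the
exceptional set?

\subsection{Characteristic two}
In characteristic two the entries of $T_1,T_2,T_3$ do not span the invariants of
degree at most three. For odd $n\geq7$ the full set of these invariants still
separates generic orbits. Indeed $f[0]$ and $f[a]f[-a]$ are invariant, so the
argument based on~\eqref{eq.march} applies unchanged. We have not settled the
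corresponding question for even $n$.

\end{document}
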